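# Exact constants in Borell's moment inequality for norms of log-concave random vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all $p>q>-1$, we determine the best constant in the comparison of the $L^p$ and $L^q$ means of an arbitrary norm of an arbitrary log-concave random vector. It equals the best constant for real random variables and is attained at a shifted exponential law. The same problem is solved for $\kappa$-concave laws with any $\kappa\le1/2$, and hence for convex bodies of each dimension $n\ge2$, where cones are extremal. Exact constants are also given in two inequalities for polynomials, one of which is the Carbery–Wright small-ball inequality.

**MSC2020:** 60E15, 52A40, 26D15.

## 1. Preliminaries and general reductions

Fix a real $\kappa\le1/2$. A random vector $X$ in $\mathbb R^n$ is *$\kappa$-concave* if its law $\mu$ satisfies
$$\mu((1-t)A+tB)\ge\big((1-t)\mu(A)^\kappa+t\mu(B)^\kappa\big)^{1/\kappa}$$
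for all $t\in(0,1)$ and all compact sets $A,B$ of positive measure. Expressions involving $\kappa$ are extended to $\kappa=0$ by continuity, so that $0$-concave means log-concave.

We use the following standard facts [4, 5].

- The class of $\kappa$-concave vectors is closed under affine maps and under conditioning on convex sets.
- The uniform law on a convex body in $\mathbb R^n$ is $\frac1n$-concave.
- If $X$ is $\kappa$-concave, $r>0$ and $\kappa r>-1$, then $\mathsf E|X|^r<\infty$.

For a real random variable $Z$, put
$$M_r(Z):=(\mathsf E|Z|^r)^{1/r}\quad(r\ne0),\qquad M_0(Z):=\exp\mathsf E\ln|Z|.$$
In terms of the increasing function $g_r(t):=\int_1^t s^{r-1}\,ds$, both definitions read
$$g_r(M_r(Z))=\mathsf E\,g_r(|Z|).$$
Unless stated otherwise, $p$ and $q$ are real numbers with
$$-1<q<p,\qquad \kappa p>-1. \tag{1.1}$$
The second condition matters only when $\kappa<0$. We write
$$\rho(Z):=M_p(Z)/M_q(Z).$$

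Our problem is to find the supremum of $\rho(\|X\|)$ over all $\kappa$-concave vectors $X$ and all norms $\|\cdot\|$. Its finiteness for $q>0$ is the moment form of Borell's lemma [4], also called the Khinchin–Kahane inequality for convex measures.

Let $Y$ be the positive random variable with
$$\mathsf P(Y>y)=(1-\kappa y)_+^{1/\kappa}\qquad(y\ge0). \tag{1.2}$$
It is $\kappa$-concave. For $\kappa=0$ it is standard exponential. For $\kappa=1/n$ it is the distance from the base of a uniform random point in an $n$-dimensional cone of height $n$. Its quantile function is
$$Q(u):=\int_0^u(1-s)^{\kappa-1}\,ds=\frac{1-(1-u)^\kappa}{\kappa}.$$
With $U$ uniform on $(0,1)$, define
$$Y_\delta:=\int_0^U(1-\delta s)^{\kappa-1}\,ds\qquad(0\le\delta\le1). \tag{1.3}$$
Then $Y_0=U$, and we take $Y=Y_1=Q(U)$. For $0<\delta<1$, the law of $\delta Y_\delta$ is that of $Y$ conditioned on $Y\le Q(\delta)$.

Call a real random variable *$\kappa$-affine* if it is supported on a bounded interval and has there a density proportional to $\ell^{1/\kappa-1}$, where $\ell$ is affine and positive in the interior. For $\kappa=0$, the density is to be proportional to $e^\ell$ with any affine $\ell$. Reflecting so that the density is nonincreasing, and then rescaling, we see that every $\kappa$-affine variable has the law of
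$$c\,(Y_\delta-a)\quad\text{for some } c\ne0,\ a\in\mathbb R,\ \delta\in[0,1]. \tag{1.4}$$
A *needle* is the image of a $\kappa$-affine variable under an injective affine map $\mathbb R\to\mathbb R^n$.

Localization will reduce our problem to needles. Two further reductions are then needed. The first replaces the norm by an absolute value.

**Theorem 1.1.** *Let $T$ be a bounded real random variable with a bounded density. Let $N(t)=\|tu+v\|$, where $\|\cdot\|$ is a seminorm, and suppose that $N$ is positive and strictly convex on $\mathbb R$. Then*
$$\rho(N(T))\le\rho(T-a)\quad\text{for some real }a.$$

The second removes the truncation.

**Theorem 1.2.** *The function $(\delta,a)\mapsto\rho(Y_\delta-a)$ attains its maximum on $[0,1]\times\mathbb R$, and $\delta=1$ at every maximizer.*

Both theorems are proved in Section 4. By Theorem 1.2, we may define
$$C_\kappa(p,q):=\max_{a\in\mathbb R}\frac{M_p(Y-a)}{M_q(Y-a)}. \tag{1.5}$$

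## 2. The main results

**Theorem 2.1.** *Assume (1.1). For every $n$, every $\kappa$-concave random vector $X$ in $\mathbb R^n$ and every seminorm $\|\cdot\|$ on $\mathbb R^n$,*
$$M_p(\|X\|)\le C_\kappa(p,q)\,M_q(\|X\|). \tag{2.1}$$
*Equality holds for $X=Y-a$ and the absolute value, where $a$ is a maximizer in (1.5).*

*In particular, for $n\ge2$, the best constant for uniform laws on convex bodies in $\mathbb R^n$ is $C_{1/n}(p,q)$. It is attained by a suitably translated cone and the absolute value of a linear functional that is constant on its base.*

Murawski [17] proved that the least $c$ such that $M_p(Z)\le c\,\frac pq M_q(Z)$ for all real log-concave $Z$ and all $p\ge q\ge2$ is $e^{W(1/e)}=1.321\ldots$, where $W$ is the Lambert function. Theorem 2.1 transfers this result to all norms. Together with a computation in Section 3, it gives the following.

**Corollary 2.2.** *For every log-concave random vector $X$ and every seminorm,*
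$$(\mathsf E\|X\|^p)^{1/p}\le e^{W(1/e)}\,\frac pq\,(\mathsf E\|X\|^q)^{1/q}\qquad(p\ge q\ge2)$$
*and*
$$(\mathsf E\|X\|^2)^{1/2}\le C_0(2,1)\,\mathsf E\|X\|,\qquad C_0(2,1)=1.5747\ldots.$$
*Neither constant can be decreased.*

In the next two theorems, $X$ is a $\kappa$-concave random vector in $\mathbb R^n$, and $P$ is a polynomial map of degree at most $d$, $d\ge1$, from $\mathbb R^n$ to a finite-dimensional real normed space.

**Theorem 2.3.** *Assume (1.1) and $q\le0\le p$. Then*
$$M_p\big(\|P(X)\|^{1/d}\big)\le C_\kappa(p,q)\,M_q\big(\|P(X)\|^{1/d}\big).$$
*The constant is the best possible for each $d$.*

**Theorem 2.4.** *Let $\kappa p>-1$. Assume that $p\ge0$ if $d\ge2$, and that $p\ge1$ if $d=1$. Then, for all $\varepsilon>0$,*
$$M_p\big(\|P(X)\|^{1/d}\big)\;\mathsf P\big(\|P(X)\|\le\varepsilon\big)\le2^{2-1/d}M_p(Y)\,\varepsilon^{1/d}. \tag{2.2}$$
*The constant is the best possible for each $\kappa$, $p$ and $d$, already for real-valued polynomials.*

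For log-concave vectors and $p>0$, the constant in (2.2) is $2^{2-1/d}\Gamma(p+1)^{1/p}$. The Carbery–Wright inequality [8] has $Cp$ in its place for $p\ge1$, with an unspecified absolute constant $C$. Since $\Gamma(p+1)^{1/p}\le p$ for $p\ge1$, with equality at $p=1$, the least admissible $C$ is $4$.

Theorems 2.1 and 2.3 are proved in Section 5, and Theorem 2.4 in Section 6.

## 3. Calculation of $C_0(p,q)$

Let $\kappa=0$. For $a\ge0$ and $r>-1$,
$$\mathsf E|Y-a|^r=e^{-a}\Big(\Gamma(r+1)+\int_0^a x^re^x\,dx\Big).$$

Take $(p,q)=(2,1)$. For $a\le0$ we have $\rho(Y-a)=\sqrt{1+(1-a)^{-2}}\le\rho(Y)$. For $a\ge0$,
$$\rho(Y-a)=\frac{\sqrt{1+(1-a)^2}}{a-1+2e^{-a}}.$$
The derivative of this ratio has the sign of $h(a)-1$, where
$$h(a):=2e^{-a}(a^2-a+1),\qquad h'(a)=-2e^{-a}(a-1)(a-2).$$
Thus $h$ decreases from $2$ to $2/e$ on $[0,1]$, and $h\le6/e^2<1$ on $[1,\infty)$. The unique maximizer is therefore the positive root $a=0.4150\ldots$ of $e^a=2(a^2-a+1)$. This gives the value in Corollary 2.2.

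For large $p$, note that $|M_p(Y-a)-M_p(Y)|\le|a|$. Also, $M_1(Y-a)\ge\max(\ln2,|a-1|)$, with $M_1(Y-\ln2)=\ln2$. Hence
$$C_0(p,1)=\frac{\Gamma(p+1)^{1/p}}{\ln2}+O(1)\sim\frac p{e\ln2}\qquad(p\to\infty).$$

## 4. Proofs of Theorems 1.1 and 1.2

We need two lemmas.

**Lemma 4.1.** *Let $Z$ and $V$ be positive random variables such that $g_r(Z)$ and $g_r(V)$ are integrable for $r\in\{p,q\}$, and $M_q(Z)=M_q(V)$. Suppose that for some $\lambda>0$, almost surely,*
$$V\le Z\le\lambda\quad\text{or}\quad\lambda\le Z\le V.$$
*Then $\rho(Z)\le\rho(V)$.*

**Lemma 4.2.** *The function $(\delta,a)\mapsto\rho(Y_\delta-a)$ is continuous on $[0,1]\times\mathbb R$. It tends to $1$ as $|a|\to\infty$, uniformly in $\delta$.*

Their proofs close this section.

*Proof of Theorem 1.1.* Since $N$ is not constant, $\|u\|>0$, and so $N(t)\to\infty$ as $|t|\to\infty$. Let $\lambda_0:=\min N>0$. For $\lambda>\lambda_0$, the equation $N(t)=\lambda$ has exactly two roots $t_1<t_2$. They depend continuously on $\lambda$, and both tend to the minimizer of $N$ as $\lambda\downarrow\lambda_0$. Put
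$$V_\lambda(t):=\frac{2\lambda}{t_2-t_1}\,\Big|t-\frac{t_1+t_2}2\Big|.$$

For every real $t$,
$$tu+v=\frac{t_2-t}{t_2-t_1}(t_1u+v)+\frac{t-t_1}{t_2-t_1}(t_2u+v).$$
The triangle inequality, used in both directions, gives
$$\lambda\,\frac{\big||t_2-t|-|t-t_1|\big|}{t_2-t_1}\le N(t)\le\lambda\,\frac{|t_2-t|+|t-t_1|}{t_2-t_1}.$$
That is,
$$V_\lambda\le N\le\lambda\ \text{ on }[t_1,t_2],\qquad \lambda\le N\le V_\lambda\ \text{ off }[t_1,t_2]. \tag{4.1}$$

It remains to choose $\lambda$. The function $g_q(|\cdot|)$ is locally integrable, because $q>-1$. The density of $T$ is bounded and has compact support. Hence $a\mapsto M_q(T-a)$ is positive and continuous.

It follows that $M_q(V_\lambda(T))$ is continuous in $\lambda$. It tends to $\infty$ as $\lambda\downarrow\lambda_0$, since then $2\lambda/(t_2-t_1)\to\infty$ while the midpoint converges. For large $\lambda$, the interval $[t_1,t_2]$ contains the support of $T$, and (4.1) gives $M_q(V_\lambda(T))\le M_q(N(T))$.

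So $M_q(V_\lambda(T))=M_q(N(T))$ for some $\lambda$. For this $\lambda$, Lemma 4.1 and (4.1) yield
$$\rho(N(T))\le\rho(V_\lambda(T))=\rho\Big(T-\frac{t_1+t_2}2\Big).\qquad\square$$

*Proof of Theorem 1.2.* Since $|Y_\delta-a|$ is nondegenerate, $\rho(Y_\delta-a)>1$. By Lemma 4.2, the maximum is therefore attained.

Suppose that $(\delta,a)$ is a maximizer with $\delta<1$. Choose the sign in $Z:=\pm(Y_\delta-a)$ so that the support $[\alpha,\beta]$ of $Z$ satisfies $\beta\ge|\alpha|$. On this interval, the density $w$ of $Z$ is $\ell^{1/\kappa-1}$ with $\ell$ affine and positive on the *closed* interval, or $e^\ell$ if $\kappa=0$. By (1.4), $Z$ maximizes $\rho$ among all $\kappa$-affine variables. All small perturbations of $\alpha$, $\beta$ and $\ell$ give, after normalization, variables of the same class.

*Step 1: first-order conditions.* Let $\eta$ be bounded with compact support. If $w$ is replaced by $w+\varepsilon\eta$ and renormalized, the derivative of $\ln M_r$ at $\varepsilon=0$ is
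$$\int g_r\big(|x|/M_r(Z)\big)\,\eta(x)\,dx.$$
This holds for $r=0$ as well. Accordingly, put
$$R(t):=g_p\big(t/M_p(Z)\big)-g_q\big(t/M_q(Z)\big)\qquad(t>0).$$
The function
$$tR'(t)=\big(t/M_p(Z)\big)^p-\big(t/M_q(Z)\big)^q$$
has exactly one positive zero. By Rolle's theorem,
$$R\text{ has at most two zeros in }(0,\infty). \tag{4.2}$$

Differentiating $\ln\rho$ with respect to the endpoints, at which $w$ is positive, we get
$$R(\beta)=0,\qquad\text{and}\qquad R(|\alpha|)=0\ \text{ if }\alpha\ne0. \tag{4.3}$$
Next, replace $\ell$ by $\ell+\varepsilon A$, with $A$ affine, and differentiate at $\varepsilon=0$. This gives
$$\int_\alpha^\beta R(|x|)\,A(x)\,\widetilde w(x)\,dx=0\quad\text{for every affine }A, \tag{4.4}$$
where $\widetilde w:=w/\ell$ if $\kappa\ne0$, and $\widetilde w:=w$ if $\kappa=0$. Differentiation under the integral is justified because $g_p(|\cdot|)$ and $g_q(|\cdot|)$ are locally integrable and the $\varepsilon$-derivative of the perturbed density is bounded.

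*Step 2: the support is symmetric.* The function $x\mapsto R(|x|)$ is continuous away from $0$ and has finitely many zeros. Being even, it does not change sign at $0$.

It must change sign at least twice in $(\alpha,\beta)$. Indeed, if it had no sign change, (4.4) would fail for $A=1$. If it had only one, at $x_0$, then (4.4) would fail for $A(x)=x-x_0$.

So there are nonzero points $x_1<x_2$ in $(\alpha,\beta)$ with $R(|x_1|)=R(|x_2|)=0$. Both $|x_i|$ are less than $\beta$, which is itself a zero of $R$. By (4.2), $x_1=-x_2<0$. Thus $\alpha<0$ and $|\alpha|>x_2$. Now (4.2) and (4.3) force
$$\alpha=-\beta. \tag{4.5}$$
We have shown that every maximizer with $\delta<1$ has support symmetric about $0$.

*Step 3: a symmetric support is impossible.* The function $w$ is convex on $[-\beta,\beta]$. Indeed, the exponent $1/\kappa-1$ is at least $1$ when $0<\kappa\le1/2$ and is negative when $\kappa<0$, and $e^\ell$ is convex. Hence the density $w(t)+w(-t)$ of $|Z|$ is nondecreasing on $(0,\beta)$.

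The quantile function $H$ of $|Z|$ is therefore concave, with $H(0)=0$. In particular, $H(u)/u$ is continuous and nonincreasing on $(0,1)$.

Choose $b>0$ with $M_q(bU)=M_q(H(U))$. Then $H(u_0)=bu_0$ for some $u_0\in(0,1)$. With $\lambda:=bu_0$, we have
$$bu\le H(u)\le\lambda\quad(u\le u_0),\qquad\lambda\le H(u)\le bu\quad(u\ge u_0).$$
Lemma 4.1 gives $\rho(Z)\le\rho(U)$. So $(\delta,a)=(0,0)$ is also a maximizer. Its support $[0,1]$ is not symmetric about $0$, contrary to Step 2. $\square$

*Proof of Lemma 4.1.* The function $\varphi:=g_p-\lambda^{p-q}g_q$ has derivative $t^{q-1}(t^{p-q}-\lambda^{p-q})$. It decreases on $(0,\lambda]$ and increases on $[\lambda,\infty)$. Hence $\varphi(Z)\le\varphi(V)$ almost surely. Taking expectations and using $\mathsf Eg_q(Z)=\mathsf Eg_q(V)$, we get $M_p(Z)\le M_p(V)$. $\square$

*Proof of Lemma 4.2.* Choose $s>\max(p,0)$ with $\kappa s>-1$, and choose $\sigma\in(-1,\min(q,0))$. For $r\in\{p,q\}$, we have $|g_r(t)|=o(t^s+t^\sigma)$ as $t\to0$ and as $t\to\infty$. By uniform integrability, $\rho(Z_k)\to\rho(Z)$ whenever $Z_k\to Z\ne0$ almost surely and
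$$\sup_k\mathsf E\big(|Z_k|^s+|Z_k|^\sigma\big)<\infty. \tag{4.6}$$

By (1.3), $Y_\delta$ is continuous in $\delta$ and $0\le Y_\delta\le Y$. Also, $\mathsf EY^s<\infty$. The integrand in (1.3) is nondecreasing and at least $1$. So the density of $Y_\delta$ is nonincreasing on $(0,\infty)$ and is at most $\min(1,1/y)$ at $y$.

If $(\delta_k,a_k)\to(\delta,a)$, the density bound $1$ gives (4.6) for $Z_k=Y_{\delta_k}-a_k$. This proves continuity.

If $|a_k|\to\infty$ and the $\delta_k$ are arbitrary, take $Z_k=1-Y_{\delta_k}/a_k$. Then $Z_k\to1$ almost surely. By the bound $1/y$, the density of $Z_k$ is at most $2$ on $[-\frac12,\frac12]$. So (4.6) holds again, and $\rho(Y_{\delta_k}-a_k)=\rho(Z_k)\to1$. $\square$

## 5. Proofs of Theorems 2.1 and 2.3

### 5.1. Reduction to needles

We use the following theorem of Fradelizi and Guédon [11].

> Let $\kappa\le1/2$, let $K\subset\mathbb R^n$ be compact and convex, and let $f,g$ be continuous on $K$. Consider the $\kappa$-concave laws $\mu$ on $K$ with $\int f\,d\mu\ge0$. If there are any, the maximum of $\int g\,d\mu$ over them is attained at a point mass or at the law of a needle.

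Write $C:=C_\kappa(p,q)$, so that $C>1$.

**Lemma 5.1.** *Let $F\colon\mathbb R^n\to[0,\infty)$ be continuous, with $F(x)=O(1+|x|)$. Suppose that for every closed ball $K$ and every $\varepsilon>0$ there is a continuous function $G>0$ on $\mathbb R^n$ such that*

1. *$F\le G\le F+\varepsilon$ on $K$;*
2. *$\rho(G(Z))\le C$ for every needle $Z$.*

*Then $M_p(F(X))\le C\,M_q(F(X))$ for every $\kappa$-concave $X$.*

*Proof.* First let $X$ take its values in a closed ball $K$, and choose $G$ as above. Apply the quoted theorem with
$$f=\mathsf Eg_q(G(X))-g_q\circ G,\qquad g=g_p\circ G.$$
We obtain a vector $Z$, either constant or a needle, with
$$M_q(G(Z))\le M_q(G(X)),\qquad M_p(G(Z))\ge M_p(G(X)).$$
Thus $\rho(G(X))\le\rho(G(Z))\le C$. Consequently,
$$M_p(F(X))\le C\,M_q(F(X)+\varepsilon).$$
Let $\varepsilon\downarrow0$ and apply monotone convergence to $g_q(F(X)+\varepsilon)$.

For general $X$, let $X_k$ have the law of $X$ conditioned on $|X|\le k$. For $r\in\{p,q\}$, the positive part of $g_r(F(X))$ is integrable. Monotone convergence, applied separately to the positive and negative parts, gives $M_r(F(X_k))\to M_r(F(X))$. The inequality passes to the limit. $\square$

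### 5.2. Norms

*Proof of Theorem 2.1.* Apply Lemma 5.1 to $F(x)=\|x\|$, with
$$G(x):=\|x\|+\eta\sqrt{1+|x|^2}$$
for a small $\eta>0$. Here $|x|$ is the Euclidean norm. Condition 1 is clear.

The function $G$ is positive and strictly convex, and $G(x)$ is the value of a norm on $\mathbb R^{n+1}$ at $(x,1)$. So its restriction to any line satisfies the assumptions of Theorem 1.1. If a needle $Z$ is the image of the $\kappa$-affine variable $T$, that theorem gives $\rho(G(Z))\le\rho(T-a)$ for some $a$. By (1.4) and Theorem 1.2, $\rho(T-a)\le C$. This is condition 2, and (2.1) follows.

The statements on equality follow from (1.5) and from the description of $Y$ after (1.2). $\square$

### 5.3. Polynomials

*Proof of Theorem 2.3.* Let $S$ be a positive real polynomial on $\mathbb R^n$ of degree at most $D$. On a line, it factors as
$$S=c\prod_{j=1}^D N_j,$$
where $c>0$ and each $N_j(t)$ is either $1$ or $|t-z_j|$ with $z_j\in\mathbb C$.

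Let $Z$ be a needle on this line, with parameter $T$. Theorem 2.1, applied to the vector $T-z_j$ in $\mathbb C=\mathbb R^2$, gives $\rho(N_j(T))\le C$. Since $q\le0\le p$, Hölder's inequality can be used at both ends of the following chain:
$$
\begin{aligned}
M_p\Big(\prod_jN_j(T)^{1/D}\Big)&\le\prod_jM_p(N_j(T))^{1/D}\\
&\le C\prod_jM_q(N_j(T))^{1/D}\le C\,M_q\Big(\prod_jN_j(T)^{1/D}\Big).
\end{aligned}
$$
Hence
$$\rho\big(S(Z)^{1/D}\big)\le C\quad\text{for every needle }Z. \tag{5.1}$$

Now let $F=\|P\|^{1/d}$. Given $\eta>0$, choose linear functionals $\phi_1,\dots,\phi_m$ on the target space of $P$ such that
$$\|y\|\le\max_i|\phi_i(y)|\le(1+\eta)\|y\|\quad\text{for all }y.$$
Put
$$S:=\eta^{2k}+\sum_{i=1}^m(\phi_i\circ P)^{2k},\qquad D:=2kd,\qquad G:=S^{1/D}.$$
Then $G\ge F$. On a given ball, $G\le F+\varepsilon$ if $\eta$ is small and then $k$ is large. By (5.1), Lemma 5.1 applies.

Equality holds for $X=Y$ and $P(y)=(y-a)^d$, with $a$ a maximizer in (1.5). $\square$

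## 6. Proof of Theorem 2.4

We use two known results. Let $T_d$ be the Chebyshev polynomial of degree $d$, and let $|I|$ denote the one-dimensional measure of a subset $I$ of a line.

**The Remez inequality** [6, Theorem 5.1.1]. Let $I$ be an interval and $s>1$. If a real polynomial of degree at most $d$ is bounded in modulus by $1$ on a subset of $I$ of measure at least $|I|/s$, then it is bounded in modulus by $T_d(2s-1)$ on $I$.

**The dilation inequality** [10, Theorem 1]; see [18] for $\kappa=0$ and also [3]. For a Borel set $A\subset\mathbb R^n$ and $s>1$, let $A^s$ be the union of all segments $I$ with $|I|<s|A\cap I|$. If $\mu$ is $\kappa$-concave and $\mu(A^s)<1$, then
$$1-\mu(A)\ge\Big(\frac1s\big(1-\mu(A^s)\big)^\kappa+1-\frac1s\Big)^{1/\kappa}.$$
Equivalently, $Q(\mu(A^s))\ge s\,Q(\mu(A))$.

*The inequality.* Put $c_d:=2^{2-1/d}$. The mean $M_p(U)=(1+p)^{-1/p}$ is at least $1/e$ for $p\ge0$, and at least $1/2$ for $p\ge1$. Since $c_1=2$ and $c_d\ge2\sqrt2>e$ for $d\ge2$, our assumptions give
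$$c_d\,M_p(U)\ge1. \tag{6.1}$$

By scaling, we may take $\varepsilon=1$. Let
$$A:=\{x:\|P(x)\|\le1\},\qquad\delta:=\mathsf P(X\in A),\qquad Z:=\|P(X)\|^{1/d}.$$
We must show that $\delta M_p(Z)\le c_dM_p(Y)$. This is trivial for $\delta=0$. For $\delta=1$, it follows from (6.1) and $Y\ge U$. So let $0<\delta<1$, and put $a:=Q(\delta)\ge\delta$.

Apply the Remez inequality to $\phi\circ P$ for all linear functionals $\phi$ of norm $1$. It gives $\|P\|\le T_d(2s-1)$ on $A^s$. The zeros of $T_d$ are symmetric about $0$, so $T_d(x)\le2^{d-1}x^d$ for $x\ge1$. Hence $\|P\|^{1/d}\le c_ds$ on $A^s$. The dilation inequality now yields
$$\mathsf P(Z>c_ds)\le\mathsf P(Y>sa)\qquad(s>1).$$
Also, $\mathsf P(Z>1)=\mathsf P(Y>a)$. Therefore $Z$ is stochastically dominated by
$$1_{\{Y\le a\}}+\frac{c_dY}a\,1_{\{Y>a\}}.$$
Since $\delta\le a$ and $Y=Q(U)$, the variable $\delta Z$ is stochastically dominated by
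$$V:=\delta\,1_{\{U\le\delta\}}+c_dQ(U)\,1_{\{U>\delta\}}.$$

By $Q(u)\ge u$ and (6.1),
$$\int_0^\delta g_p(c_dQ(u))\,du\ge\int_0^\delta g_p(c_du)\,du=\delta\,g_p\big(c_d\delta M_p(U)\big)\ge\delta\,g_p(\delta).$$
Thus $\mathsf Eg_p(V)\le\mathsf Eg_p(c_dY)$, which proves (2.2).

*Exactness.* Take $X=Y$, $\varepsilon=1$ and $P(y)=T_d(2y/a-1)$, and let $a\downarrow0$. Then
$$\mathsf P(|P(Y)|\le1)=\mathsf P(Y\le a)\sim a.$$
Moreover, for certain fixed $r_1,\dots,r_d\in(0,1)$,
$$a\,|P(Y)|^{1/d}=c_d\prod_{j=1}^d|Y-ar_j|^{1/d}.$$
Hence
$$\liminf_{a\downarrow0}\ a\,M_p\big(|P(Y)|^{1/d}\big)\ge c_dM_p(Y).$$
For $p>0$ this follows from Fatou's lemma, and for $p=0$ from the continuity of $b\mapsto\mathsf E\ln|Y-b|$. So the constant in (2.2) cannot be decreased. $\square$

## 7. Discussion

### 7.1. Related bounds

The comparison of positive moments of norms is due to Borell [4]. Latała [15] extended it to the geometric mean, and Guédon [12] to exponents $q>-1$. Explicit, non-optimal constants can be found in [10, 12, 13].

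Exact bounds on the tail of a norm in terms of one of its quantiles are known [12, 18, 3, 10]. They do not directly give the exact moment ratio. The extremal example changes with the quantile, so bounds for small and for large values of the norm are not attained together.

The closest earlier result is Murawski's [17]. He proved that shifted exponential laws maximize $M_p/M_q$ among *real* log-concave variables when $p>q>0$. Thus the extremality assertion of Theorem 1.2 for $\kappa=0$ and $q>0$ is his, as is the number $e^{W(1/e)}$. Theorem 2.1 extends his result to arbitrary norms in arbitrary dimension, to the full range $q>-1$, and to every $\kappa\le1/2$. I know of no earlier determination of these constants for general norms. Real variables under the additional condition of zero mean are studied in [9, 16, 17].

Theorem 2.1 says in particular that the vector and scalar constants coincide. For Rademacher sums, the analogous assertion is known as Kwapień's conjecture. For $p>q>0$, Theorem 2.1 also holds in every separable Banach space: write the norm as an increasing limit of maxima of finitely many moduli of linear functionals, and use monotone convergence.

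Dimension-free moment inequalities for polynomials originate with Bourgain [7]. They were developed by Bobkov [1, 2], by Carbery and Wright [8], and by Nazarov, Sodin and Volberg [18]. The factorization used in Subsection 5.3 comes from this line of work. For scalar polynomials and $\kappa=q=0$, the reduction of the best constant to one variable goes back to Bobkov [2]. Theorem 2.4 is obtained from the Remez and dilation inequalities, a combination already used in [18, 10]. The additional step here is to integrate the resulting tail bound without losing a constant.

Theorem 2.3 does not cover exponents $p,q$ of the same strict sign when $d\ge2$. One of the two applications of Hölder's inequality then goes the wrong way, and the exact constant in that case is not determined here.

### 7.2. The reduction method

Localization to needles is due to Lovász and Simonovits [14]. We used its extreme-point form, due to Fradelizi and Guédon [11].

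Steps 1 and 2 of the proof of Theorem 1.2 vary the slope and the endpoints of an extremal density and count the zeros of the resulting function $R$. This technique is used for piecewise exponential densities by Pinelis [19, Section 5], who credits it to an argument of Grechuk. In our setting $R(|x|)$ is even, and the count leaves the case (4.5), which is excluded separately in Step 3. Lemma 4.1 is a form of the classical single-crossing comparison of Karlin and Novikoff [20].

The passage from norms to scalars rests on (4.1). At each level $\lambda$, a seminorm restricted to a line lies between the constant $\lambda$ and the modulus of one affine function.
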